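\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hspace*{\fill}$\blacksquare$}

\begin{document}

\title{When Is Interaction Useful in\\ Distributed Source Coding?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The question of when interaction lowers the sum-rate of distributed function computation is studied. For two terminals with arbitrary finite sources and functions, a necessary and sufficient condition is given for some number of messages to beat Slepian-Wolf coding. It is a single-letter inequality with no auxiliary random variables. It decides whether interaction is useful for all sources and functions satisfying the Han-Kobayashi condition, and for every function of independent sources. In these cases, if any number of messages helps, then three messages help (four if both terminals compute), although two may not. For independent sources and one computing terminal, interaction is useful exactly when some $k$ distinct rows of the function table agree with probability greater than $1/k$. For the doubly symmetric binary source with Hamming distortion, no number of messages is able to improve on the Wyner-Ziv rate. Necessary and sufficient conditions for beating data transfer are also derived for tree networks with Markov sources and for collocated networks with arbitrarily dependent sources.
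\end{abstract}

\section{Introduction}

A node that needs a function of remote data can ask for the data, or it can hold a conversation with their owner. A conversation may show that part of the data is irrelevant, but it consumes rate of its own. Ma and Ishwar \cite{MI08} showed by examples that the balance can go either way, and that it depends on both the function and the source distribution. They asked for necessary and sufficient conditions under which interaction is useful.

The difficulty is that uselessness is a statement about codes of every length, and the gain of a long code may be made up of infinitely many infinitesimal steps. We show that at the Slepian-Wolf rate this difficulty disappears. Whatever a conversation can gain, in proportion to its cost, can already be gained by one rarely sent signal.

\subsection{Problem setting}

Terminals $A$ and $B$ observe $n$ iid samples of finite-valued sources $X$ and $Y$ with joint pmf $p$. They send $t$ messages in turn. Afterwards $A$ must produce the samples of $f_A(X,Y)$ and $B$ those of $f_B(X,Y)$, with a block error probability that vanishes as $n\to\infty$. Let $R^A_{sum,t}$ be the least total rate when $A$ speaks first, and let $R_{sum,\infty}$ be its limit in $t$. As in \cite{MI08}, interaction is called \emph{useful} if
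\[
R_{sum,\infty}<R^A_{sum,2}.
\]
When $f_A$ is constant, the second message serves no purpose and $R^A_{sum,2}=R^A_{sum,1}$.

\subsection{Related work}

\subsubsection{Interactive function computation}
Han and Kobayashi \cite{HK} gave a condition under which one message needs the Slepian-Wolf rate. Orlitsky and Roche \cite{OR} characterized the rates for two messages, and Ma and Ishwar \cite{MI08} for any fixed number. Theorems 2 and 3 of \cite{MI08} show that interaction is useless for certain additive-noise sources, and further lower bounds are given in \cite{RRP}. In \cite{MI13}, $R_{sum,\infty}$ is characterized through a least separately concave majorant, and is evaluated for the AND of independent bits. That characterization requires a function on a whole family of pmfs and gives no finite test for a particular source. Braverman and Schneider \cite{BS} showed that the closely related information complexity \cite{BR} can be approximated to any accuracy, but approximation cannot certify that the gain is zero. For secret key generation, Tyagi \cite{Tyagi} studied whether interaction reduces the public communication, and Liu, Cuff, and Verd\'u \cite{LCV} settled the binary case.

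\subsubsection{Interactive source reproduction}
Kaspi \cite{Kaspi} characterized the two-way rate-distortion region and left open whether more messages can help. An example with an erasure distortion measure in \cite{MI13} shows that they can. We are not aware of an answer for the original example of Wyner and Ziv \cite{WZ}, the doubly symmetric binary source with Hamming distortion.

\subsubsection{Multiterminal computation}
One-way computation over trees is treated in \cite{ST}, and collocated networks with independent sources in \cite{MIG}. For dependent sources, even the non-interactive K\"orner-Marton problem \cite{KM} is open. The sources for which Slepian-Wolf coding is optimal in that problem are studied in \cite{NW,TW}.

\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, determines the largest number $\Lambda$ of forward bits that one extra backward bit can save relative to Slepian-Wolf coding. It holds for all sources, all functions, and any number of messages. Under the Han-Kobayashi condition, interaction is useful if and only if $\Lambda>1$ (Corollary~\ref{cor:useful}). For independent sources, and for many dependent ones, this is a finite list of inequalities on rectangles (Corollary~\ref{cor:rect}). The same argument settles the key generation question for all finite alphabets (Section~\ref{sec:key}). Theorem~\ref{thm:wz} answers Kaspi's question for the binary Wyner-Ziv source. Theorems~\ref{thm:tree} and~\ref{thm:col} give necessary and sufficient conditions for two multiterminal models.

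Several ingredients are borrowed. Our two-terminal converses use affine majorants, a special case of the majorants of \cite{MI13} that is related to the pseudotranscript bound of \cite{PP}. Rare signals are the usual device for capacity per unit cost \cite{Verdu}. The code in Theorem~\ref{thm:col} adapts advantage distillation \cite{Maurer,GGK}. The new point in Theorem~\ref{thm:main} is that the affine bound is exact at the Slepian-Wolf rate.

\emph{Notation:} Logarithms are binary, except in Appendix~\ref{app:wz}. We write $\bar\alpha=1-\alpha$, and $h_2$ for the binary entropy function. A subscript $\nu$ means that a quantity is evaluated under the pmf $\nu$. Conditional divergence is
\[
D(\nu_{Y|W}\|p_{Y|W})=E_\nu\log\frac{\nu(Y|W)}{p(Y|W)}.
\]
For $\phi\ge0$, let $\Ent_\pi(\phi)=E_\pi[\phi\log\phi]-E_\pi[\phi]\log E_\pi[\phi]$. Rows of a function table are indexed by $x$ and columns by $y$.

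\section{Two-terminal interactive function computation}

\subsection{Protocols and posteriors}

We assume that the marginals of $p$ are positive. Entries of $p$ may vanish. Let $R_{AB}$ and $R_{BA}$ be the total rates that a code sends in the two directions.

\begin{definition}
A \emph{protocol} with $t$ messages is a tuple $U^t=(U_1,\dots,U_t)$ of finite-valued random variables satisfying $U_j-(X,U^{j-1})-Y$ for odd $j$ and $U_j-(Y,U^{j-1})-X$ for even $j$. It is \emph{valid} if $H(f_A(X,Y)|X,U^t)=H(f_B(X,Y)|Y,U^t)=0$.
\end{definition}

\begin{fact}[{\cite[Theorem 1 and Section III-B]{MI08}}]\label{fact}
The pair $(R_{AB},R_{BA})$ is achievable with $t$ messages, starting at $A$, if and only if some valid protocol has $R_{AB}\ge I(X;U^t|Y)$ and $R_{BA}\ge I(Y;U^t|X)$. For per-sample distortion criteria, validity is replaced by the existence of single-letter decoders meeting the expected distortions.
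\end{fact}

A code starting at $B$ is a code starting at $A$ whose first message is empty, so Fact~\ref{fact} covers it too.

\begin{definition}
A \emph{tilt} of $p$ is a pmf $\nu(x,y)\propto a(x)b(y)p(x,y)$ with $a,b\ge0$. It is \emph{terminal} if $H_\nu(f_A(X,Y)|X)=H_\nu(f_B(X,Y)|Y)=0$. The set of terminal tilts is $\cT$.
\end{definition}

\begin{lemma}\label{lem:tilt}
For every protocol, each posterior $\nu_u=p_{XY|U^t=u}$ is a tilt. The protocol is valid if and only if all its posteriors are terminal.
\end{lemma}

\emph{Proof:} By the Markov chains, $\Pr(U^t=u|x,y)$ is a product of factors, each depending on only one of $x$ and $y$. The second statement restates validity for each $u$. \done

\subsection{The Slepian-Wolf code}

Put $V=f_A(X,Y)$. In the \emph{Slepian-Wolf code}, $A$ conveys $X$ to $B$, who returns $V$. Its sum-rate is
\[
R_{SW}=H(X|Y)+H(V|X).
\]
Consider the following condition.

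\begin{itemize}
\item[(HK)] If $x\ne x'$ and $p(x,y)p(x',y)>0$ for some $y$, then $f_B(x,y)\ne f_B(x',y)$ for at least one such $y$.
\end{itemize}
For positive $p$, it says that the rows of $f_B$ are distinct, which is the hypothesis of \cite[Lemma 1]{HK}.

\begin{proposition}\label{prop:base}
(i) Under (HK), $R^A_{sum,2}=R_{SW}$. (ii) Let $X$ and $Y$ be independent, and let $f_A$ be constant or equal to $f_B$. Then merging identical rows of $f_B$ changes no $R^A_{sum,t}$, and the merged problem satisfies (HK).
\end{proposition}

\emph{Proof:} (i) In a valid two-message protocol, $U_2-(Y,U_1)-X$ gives $H(f_B(X,Y)|Y,U_1)=0$. A posterior given $U_1$ is proportional to $a(x)p(x,y)$. By (HK), no two letters with $a>0$ can occur with the same $y$. Hence $I(X;U^2|Y)=H(X|Y)$. Validity also gives $I(Y;U^2|X)\ge H(V|X)$.

(ii) Here all posteriors are product pmfs, so the two informations equal $I(X;U^t)$ and $I(Y;U^t)$. Replacing $X$ by its row class preserves the Markov chains and validity, and increases neither information. Conversely, a protocol for the merged source is a protocol for $X$ with the same informations. \done

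\section{A necessary and sufficient condition}

\subsection{Probability of block error}

For a tilt $\nu$, define its \emph{gain} and \emph{cost} by
\[
G(\nu)=H_\nu(X|Y),\qquad C(\nu)=D(\nu_{Y|X,V}\,\|\,p_{Y|X,V}),
\]
and let
\begin{equation}\label{eq:Lambda}
\Lambda=\sup_{\nu\in\cT}\frac{G(\nu)}{C(\nu)},
\end{equation}
with $0/0=0$ and $G/0=\infty$ for $G>0$. The supremum is over the $|\mathcal X|+|\mathcal Y|$ numbers $a(x)$ and $b(y)$.

\begin{theorem}\label{thm:main}
For every $p$, $f_A$, $f_B$, and $\lambda>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] With some number of messages, one can achieve
\begin{equation}\label{eq:beat}
R_{AB}+\lambda R_{BA}<H(X|Y)+\lambda H(V|X).
\end{equation}
\item[(ii)] One can achieve \eqref{eq:beat} with four messages starting at $A$, and with three if $f_A$ is constant.
\item[(iii)] Some terminal tilt has $G(\nu)>\lambda C(\nu)$, that is, $\Lambda>\lambda$.
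\end{enumerate}
\end{theorem}

\emph{Proof:} Let $U$ be a valid protocol. Since $V$ is a function of $(X,Y)$ and also of $(X,U)$,
\begin{align}
H(X|Y)-I(X;U|Y)&=H(X|Y,U)=E[G(\nu_U)],\label{eq:G}\\
I(Y;U|X)-H(V|X)&=I(Y;U|X,V)=E[C(\nu_U)].\label{eq:C}
\end{align}
If (i) holds, then Fact~\ref{fact} gives a valid protocol with $E[G(\nu_U)-\lambda C(\nu_U)]>0$. One of its posteriors satisfies (iii), by Lemma~\ref{lem:tilt}. Clearly (ii) implies (i).

Now let $\nu$ satisfy (iii). Write $\nu=a(x)b(y)p(x,y)/Z$ with $0\le a,b\le1$, and fix $0<\eta<1$. Use the following protocol.
\begin{enumerate}
\item $A$ sends a bit $U_1$ that equals $1$ with probability $a(X)$.
\item $B$ sends a bit $U_2$ that equals $1$ with probability $\eta\,U_1b(Y)$.
\item If $U_2=1$, the remaining messages are empty. Otherwise $A$ sends $U_3=X$ and $B$ sends $U_4=V$.
\end{enumerate}
The event $U_2=1$ has probability $\eta Z$ and posterior $\nu$. The protocol is therefore valid, and
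\begin{equation}\label{eq:gain}
H(X|Y,U^4)=\eta Z\,G(\nu).
\end{equation}

The messages $U_3$ and $U_4$ are functions of $(X,V,U_2)$, and $U_1$ is independent of $Y$ given $(X,V)$. Writing $\pi=p_{Y|X=x,V=v}$ inside the sum, we get
\begin{align*}
I(Y;U^4|X,V)&=I(Y;U_2|X,V,U_1)\\
&=\sum_{x,v}p(x,v)\,a(x)\big[\eta\Ent_\pi(b)+\Ent_\pi(1-\eta b)\big].
\end{align*}
Since $\nu(y|x,v)/p(y|x,v)=b(y)/E_\pi[b]$, the first terms add up to $\eta ZC(\nu)$. For the second terms, $\ln s\le s-1$ gives
\[
\Ent_\pi(1-\eta b)\le\frac{\eta^2\operatorname{Var}_\pi(b)}{E_\pi[1-\eta b]}\log e\le\frac{\eta^2E_\pi[b]}{1-\eta}\log e .
\]
Also $\sum_{x,v}p(x,v)a(x)E_\pi[b]=Z$. Hence
\begin{equation}\label{eq:cost}
I(Y;U^4|X,V)\le\eta Z\Big[C(\nu)+\frac{\eta}{1-\eta}\log e\Big].
\end{equation}
For small $\eta$, \eqref{eq:gain} exceeds $\lambda$ times \eqref{eq:cost}. By \eqref{eq:G}, \eqref{eq:C}, and Fact~\ref{fact}, this proves \eqref{eq:beat}. If $f_A$ is constant, $U_4$ can be omitted. \done

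The first message costs nothing, because everything it says about $X$ would have been sent anyway. It lets $A$ choose the factor $a$ freely. The second message chooses the factor $b$, and when it is rare, its failure to occur costs only $O(\eta^2)$. Thus every terminal tilt can be reached at its own ratio of gain to cost.

\begin{corollary}\label{cor:useful}
For all sources and functions, $R_{sum,\infty}=R_{SW}$ if and only if $\Lambda\le1$. Under (HK):
\begin{enumerate}
\item[(i)] interaction is useful if and only if $\Lambda>1$;
\item[(ii)] if it is useful, then $R^A_{sum,4}<R^A_{sum,2}$, and for constant $f_A$ already $R^A_{sum,3}<R^A_{sum,1}$;
\item[(iii)] whether it is useful depends on $p$ only through $p_{Y|X}$.
\end{enumerate}
\end{corollary}

\emph{Proof:} Take $\lambda=1$ and apply Proposition~\ref{prop:base}(i). For (iii), a change of $p_X$ is absorbed by $a$, so $\cT$, $G$, and $C$ depend only on $p_{Y|X}$. \done

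Call a rectangle $\cA\times\cB$ \emph{admissible} if $f_A$ is constant on each of its rows and $f_B$ is constant on each of its columns. Let $v_x$ be the value of $f_A$ on row $x$ of the rectangle.

\begin{corollary}\label{cor:rect}
Suppose that $p$ is positive and has rank one on every admissible rectangle. Then $\Lambda>\lambda$ if and only if some admissible rectangle satisfies
\begin{equation}\label{eq:rect}
\sum_{x\in\cA}\Pr(Y\in\cB\mid X=x,V=v_x)^{\lambda}>1 .
\end{equation}
In particular, for independent sources and constant $f_A$, interaction is useful if and only if, for some $k$, there are $k$ pairwise distinct rows $x_1,\dots,x_k$ of $f_B$ with
\begin{equation}\label{eq:k}
\Pr\big(f_B(x_1,Y)=\dots=f_B(x_k,Y)\big)>1/k .
\end{equation}
\end{corollary}

\emph{Proof:} The terminal tilts are exactly the product pmfs $\alpha\times\beta$ supported on admissible rectangles. On such a rectangle, $p(y|x,v_x)=\pi_x\,r(y)$, where $\pi_x$ is the probability in \eqref{eq:rect} and $r$ is a pmf on $\cB$. Therefore
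\[
G-\lambda C=H(\alpha)+\sum_x\alpha(x)\log\pi_x^\lambda-\lambda D(\beta\|r).
\]
The maximum over $\alpha$ and $\beta$ is $\log\sum_x\pi_x^\lambda$. For \eqref{eq:k}, merge identical rows by Proposition~\ref{prop:base}(ii). The sum in \eqref{eq:rect} with $\lambda=1$ is then $|\cA|\Pr(Y\in\cB)$. \done

\subsection{Per-sample distortion}

Let $X$ be a uniform bit and let $Y$ be its image under a binary symmetric channel with crossover probability $\eps$. This is the source DSBS$(\eps)$. Suppose that $B$ must reproduce $X$ within expected Hamming distortion $D$, and that $A$ needs nothing. With one message, the least rate is the Wyner-Ziv function $R_{WZ}(D)$. For $0<D<\eps$ it exceeds the rate that would suffice if $A$ knew $Y$ \cite{WZ}, so backward messages have something to offer. They never pay for themselves.

\begin{theorem}\label{thm:wz}
For DSBS$(\eps)$ with $0<\eps<1/2$ and Hamming distortion, $R_{sum,\infty}(D)=R_{WZ}(D)$ for all $D\ge0$.
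\end{theorem}

The proof, in Appendix~\ref{app:wz}, constructs an affine bound on all tilts that is tight at the posteriors of the Wyner-Ziv test channel.

\section{Examples}

Which familiar problems pass the test? In the first three examples $p$ is positive and Corollary~\ref{cor:rect} applies.

\subsection{Among binary sources, only symmetric channels make interaction useless for every function at $B$}

Let $f_A=0$ and $f_B(x,y)=x\wedge y$. The only admissible rectangle with two rows is the column $y=0$. So interaction is useful if and only if
\[
p_{Y|X}(0|0)+p_{Y|X}(0|1)>1 .
\]
Exchanging the values of $y$ gives the same test for the other column. The two column sums add up to $2$, so both are at most $1$ only for a binary symmetric channel. The additive-noise hypothesis of \cite[Theorem 2]{MI08} is therefore necessary as well as sufficient.

If both terminals need $x\wedge y$, the same column gives the sum $p_{Y|X}(0|0)+1$. Interaction is then useful for every positive $p$.

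\subsection{Three messages can help when two cannot}

Let $X\sim\mathrm{Ber}(\alpha)$ and $Y\sim\mathrm{Ber}(\beta)$ be independent, with $f_A=0$ and $f_B=x\wedge y$. By \eqref{eq:k}, three messages help exactly when $\beta<1/2$, in agreement with \cite{MI13}.

Consider two messages starting at $B$. Let $\delta$ be the probability that the first message rules out $Y=1$. In all other cases the second message must reveal $X$. The forward saving is thus at most $\delta h_2(\alpha)$, while the first message costs at least $\delta\log(1/\bar\beta)$. For $\alpha=0.1$ and $\beta=0.4$ we have $h_2(\alpha)<0.47$ and $\log(1/\bar\beta)>0.73$. Two messages give no gain, whoever starts, so the number three in Corollary~\ref{cor:useful} is best possible.

\subsection{For independent sources, deciding usefulness is NP-complete}

Let $f_A=0$, and let the input be the table of $f_B$ and two rational pmfs. The rows in \eqref{eq:k} are a certificate, so the problem is in NP.

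It is NP-complete to decide whether a bipartite graph has a complete bipartite subgraph with more than $K$ edges \cite{Peeters}. By replicating the left vertices and scaling $K$, we may assume that $K$ exceeds the number of right vertices. Let the rows be the left vertices. Let the columns be the right vertices, each of probability $1/K$, and one isolated vertex carrying the remaining probability. Put $f_B(x,y)=0$ on edges and $f_B(x,y)=x\ne0$ elsewhere. The rows are distinct, and the admissible rectangles with two or more rows are exactly the complete bipartite subgraphs with two or more left vertices. So \eqref{eq:k} holds if and only if one of them has more than $K$ edges.

\subsection{Interaction in secret key generation}\label{sec:key}

Tyagi \cite{Tyagi} showed that the least public communication rate for generating a secret key of the maximum rate $I(X;Y)$ is the infimum of $I(X;U^t|Y)+I(Y;U^t|X)$ over all protocols with $I(X;Y|U^t)=0$. Suppose that the rows of the channel matrix $p_{Y|X}$ are distinct. A single message from $A$ must then reveal $X$, at rate $H(X|Y)$.

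The proof of Theorem~\ref{thm:main} applies with $V$ constant and with $\cT$ the set of tilts under which $X$ and $Y$ are independent, since this set contains every tilt supported on one row. These tilts are the product pmfs on rectangles where $p$ is positive and has rank one. The calculation in Corollary~\ref{cor:rect} now gives a complete answer: \emph{one message from $A$ is optimal if and only if every positive rank-one submatrix of $p_{Y|X}$ has entry sum at most $1$.} Otherwise three messages do better. For dependent binary sources the condition says that the channel is symmetric, which recovers the result of \cite{LCV}.

\section{Multiterminal interactive function computation}

We now let a single sink compute a function $f$ of many sources, with vanishing block error probability. The quantity $R_{sum,\infty}$ is the infimum of the total rate over all finite numbers of rounds. It is compared with the rate of transferring all the data to the sink.

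\subsection{Tree networks}

Consider the point-to-point model of \cite[Section V]{MI08} on a tree whose links can be used in both directions. Node $j$ observes $X_j$, and the sink may have a source too. For a link $e$, let $\cS_e$ be the set of nodes that $e$ separates from the sink, and let $j(e)$ be the endpoint of $e$ outside $\cS_e$. Assume that
\[
X_{\cS_e}-X_{j(e)}-X_{\cS_e^c}\qquad\text{for every link }e .
\]
This holds for independent sources and for Markov random fields on the tree. Slepian-Wolf coding from the leaves to the sink achieves
\[
R_{data}=\sum_eH(X_{\cS_e}|X_{j(e)})=\sum_eH(X_{\cS_e}|X_{\cS_e^c}).
\]
Let $\Lambda_e$ be the value of \eqref{eq:Lambda} when $A$ observes $X_{\cS_e}$, $B$ observes $X_{\cS_e^c}$, $f_A=0$, and $f_B=f$.

\begin{theorem}\label{thm:tree}
$R_{sum,\infty}<R_{data}$ if and only if $\Lambda_e>1$ for some link $e$ incident to the sink.
\end{theorem}

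\emph{Proof:} Suppose that $e$ is such a link. Use Slepian-Wolf coding on all other links. The two ends of $e$ then know $X_{\cS_e}$ and $X_{\cS_e^c}$, and the code of Theorem~\ref{thm:main} lowers the rate on $e$.

Conversely, suppose that $R_{sum,\infty}<R_{data}$. The traffic on each link forms a two-terminal code for its cut. So Theorem~\ref{thm:main} gives a link $e'$ and a terminal tilt $\nu$ for its cut with $G(\nu)>C(\nu)$.

Let $e$ be the last link on the path from $e'$ to the sink. Write $X$, $Y$, and $Z$ for the sources in $\cS_{e'}$, $\cS_e\setminus\cS_{e'}$, and $\cS_e^c$. Then $\nu\propto a(x)b(y,z)p(x,y,z)$. Its conditional version $\nu^y$ given $Y=y$ is a terminal tilt for the cut of $e$. Evaluating the gain and cost of $\nu^y$ for that cut, we have
\[
G(\nu)=\sum_y\nu(y)G(\nu^y),\qquad
C(\nu)\ge D(\nu_{Z|X,Y}\|p_{Z|X,Y})=\sum_y\nu(y)C(\nu^y),
\]
by the chain rule. Hence $G(\nu^y)>C(\nu^y)$ for some $y$, and $\Lambda_e>1$. \done

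\subsection{Collocated networks}

In a collocated network \cite{MIG}, $m$ terminals broadcast in a fixed order, as often as they wish. Every message is heard by all terminals and by a sink that has no source. Let $(X_1,\dots,X_m)\sim p$ be arbitrary. Data transfer costs $H(X_1,\dots,X_m)$.

For $x,x'$ in the support of $p$ and $S\subseteq\{1,\dots,m\}$, let $x[S]$ and $x'[S]$ be the two vectors obtained by exchanging the coordinates in $S$. Put
\[
\Delta_S(x,x')=\log\frac{p(x)\,p(x')}{p(x[S])\,p(x'[S])}\in(-\infty,\infty].
\]

\begin{definition}
A \emph{witness} consists of a nonempty set $T$ of terminals and a pmf $\mu$ on pairs $x\ne x'$ in the support of $p$ that agree outside $T$ and have $f(x)=f(x')$, such that
\[
E_\mu[\Delta_S]>0\qquad\text{for all }\emptyset\ne S\subsetneq T .
\]
\end{definition}

For each $T$, the existence of $\mu$ is a linear feasibility problem.

\begin{theorem}\label{thm:col}
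In a collocated network, $R_{sum,\infty}<H(X_1,\dots,X_m)$ if and only if a witness exists. If there is none, then any code that computes $f$ with block error probability $\delta$ lets the sink recover all the source samples with error probability at most $2^{m+1}\delta$.
\end{theorem}

The proof is in Appendix~\ref{app:col}.

\subsection{Examples}

\noindent\emph{Example 1:} Take a star with the sink at its center and an independent nondegenerate bit at each node. Discard the leaves on which $f$ does not depend. By Proposition~\ref{prop:base}(i), applied to each cut, $R_{data}$ is the best non-interactive rate. Let $I_j$ be the probability that flipping $X_j$ changes $f$. By Theorem~\ref{thm:tree} and \eqref{eq:k}, interaction is useful if and only if some leaf has $I_j<1/2$. For the minimum of $m$ uniform bits, $I_j=2^{1-m}$. Interaction is thus useful exactly when $m\ge3$. Example 3 of \cite{MI08} showed this for $m\ge6$.

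\noindent\emph{Example 2:} Let two collocated terminals observe bits with a positive joint pmf, and let $f=x_1\oplus x_2$. A witness must have $T=\{1,2\}$, and one exists exactly when $p(0,0)p(1,1)\ne p(0,1)p(1,0)$. So broadcasting beats Slepian-Wolf coding for every dependent pair. With separate encoders, Slepian-Wolf coding is optimal for some dependent pairs \cite{NW}.

\section{Concluding remarks}

We have determined when any amount of interaction can beat Slepian-Wolf coding, for two terminals, for trees with Markov sources, and for collocated networks. For two terminals this decides the usefulness of interaction under the Han-Kobayashi condition. It also does so for every function of independent sources, whether it is wanted at one terminal or at both.

Two cases remain open. The first consists of the other problems that violate (HK), where a single message may already beat the Slepian-Wolf rate. The second is lossy reproduction beyond Theorem~\ref{thm:wz}. In both, the first message of our code is no longer free, and we do not know whether a bounded number of messages decides the question.

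\appendices

\section{Proof of Theorem~\ref{thm:wz}}\label{app:wz}

In this appendix logarithms are natural and $h$ is the binary entropy in nats. Put $g(d)=h(d\bar\eps+\bar d\eps)-h(d)$. By \cite{WZ}, $g$ is convex and there is $d_c\in(0,\eps)$ such that $R_{WZ}$ equals $g$ on $[0,d_c]$ and then follows the tangent of $g$ to the point $(\eps,0)$. Hence on $[0,\eps]$, $R_{WZ}$ is the supremum of the tangents of $g$ at the points $d\in(0,d_c]$.

Fix such a $d$ and put $\lambda=-g'(d)$. The tangent at $d$ passes on or below $(\eps,0)$, so
\begin{equation}\label{eq:tangent}
g(d)\le\lambda(\eps-d).
\end{equation}
By Fact~\ref{fact}, it suffices to show that every protocol $U$ with distortion at most $D$ satisfies
\begin{equation}\label{eq:goal}
I(X;U|Y)+I(Y;U|X)+\lambda D\ge g(d)+\lambda d .
\end{equation}

\noindent\emph{The affine bound:} Define
\begin{gather*}
w=d\bar\eps+\bar d\eps,\qquad K=d\bar d\eps\bar\eps,\qquad
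\mu=\frac{\ln(\bar w/w)}{1-2d},\\
\sigma=\ln\frac{\bar\eps}{\eps}-\mu,\qquad
\kappa=\ln\frac{\bar w}{\bar d\bar\eps}+2\mu d\eps\ \ge0 .
\end{gather*}
Then $\lambda=\ln(\bar d/d)-(1-2\eps)(1-2d)\mu$. Let $q$ be the pmf with $q_X(1)=d$ and $q_{Y|X}=p_{Y|X}$, so that $q_Y(1)=w$. Put
\[
\psi(x,y)=-\ln q(x|y)-\lambda x-\kappa-\sigma 1\{x\ne y\}.
\]
Substitution shows that the values of $\psi$ at $(0,0)$, $(0,1)$, $(1,0)$, and $(1,1)$ are $-2\mu d\eps$, $2\mu d\bar\eps$, $2\mu\bar d\bar\eps$, and $-2\mu\bar d\eps$. That is,
\begin{equation}\label{eq:psi}
q(x,y)\,\psi(x,y)=-2\mu K(-1)^{x+y}.
\end{equation}
In particular $E_q[\psi]=0$. Since $H_q(X|Y)=h(\eps)-g(d)$, this gives
\begin{equation}\label{eq:mean}
\kappa+\sigma\eps=h(\eps)-g(d)-\lambda d .
\end{equation}

Let $\err(\nu)$ be the least probability of error in estimating $X$ from $Y$ under $\nu$. We claim that every tilt satisfies
\begin{equation}\label{eq:claim}
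H_\nu(X|Y)-D(\nu_{Y|X}\|p_{Y|X})-\lambda\err(\nu)-\kappa-\sigma\,\nu(X\ne Y)\le0 .
\end{equation}
Averaging \eqref{eq:claim} over the posteriors of $U$ gives
\[
H(X|Y,U)-I(Y;U|X)-\lambda D\le\kappa+\sigma\eps ,
\]
which is \eqref{eq:goal} by \eqref{eq:mean}. It remains to prove the claim.

\begin{lemma}\label{lem:ent}
For $\pi=(\bar\gamma,\gamma)$ and a nonzero $a=(a_0,a_1)\ge0$,
\[
\Ent_\pi(a)\ge\frac{3\gamma\bar\gamma\,(a_1-a_0)^2}{2\,[(2-\gamma)a_0+(1+\gamma)a_1]} .
\]
\end{lemma}

\emph{Proof:} Put $a_s=\bar sa_0+sa_1$. Taylor's formula for $s\mapsto a_s\ln a_s$ gives
\[
\Ent_\pi(a)=(a_1-a_0)^2\int_0^1\frac{\min\{s\bar\gamma,\gamma\bar s\}}{a_s}\,ds .
\]
The numerator has integral $\gamma\bar\gamma/2$ and, once normalized, mean $(1+\gamma)/3$. Apply Jensen's inequality to the convex function $1/a_s$. \done

For a positive reference pmf $\rho$ and $\nu=a_xb_y\rho(x,y)/Z$, put
\begin{align*}
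\cE_X&=Z\,D(\nu_{X|Y}\|\rho_{X|Y})=\sum_y\rho(y)\,b_y\Ent_{\rho(\cdot|y)}(a),\\
\cE_Y&=Z\,D(\nu_{Y|X}\|\rho_{Y|X})=\sum_x\rho(x)\,a_x\Ent_{\rho(\cdot|x)}(b),
\end{align*}
and $J=(a_0-a_1)(b_0-b_1)$. The tilts of $p$ and of $q$ coincide, so either may serve as $\rho$. Since $\eps<1/2$, the maximum a posteriori estimate of $X$ under a tilt is $0$, $1$, or $Y$. Complementing both bits preserves \eqref{eq:claim}, so two cases suffice.

\noindent\emph{Case 1 (the estimate is $0$):} Take $\rho=q$. Then
\[
r:=a_1/a_0\le r^*:=\bar d\eps/(d\bar\eps).
\]
By \eqref{eq:psi}, $Z$ times the left side of \eqref{eq:claim} equals $-2\mu KJ-\cE_X-\cE_Y$.

Both values $\gamma_y=q(1|y)$ are at most $1/2$, and $q(y)\gamma_y\bar\gamma_y=K/q(y)\ge K/\bar w$. Lemma~\ref{lem:ent} therefore gives
\[
\cE_X\ge\frac{3K(a_0-a_1)^2(b_0+b_1)}{2\bar w\,(2a_0+\frac32a_1)},\qquad
\cE_Y\ge\frac{3\eps\bar\eps\,(b_0-b_1)^2(\bar da_0+da_1)}{4(b_0+b_1)} .
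\]
Consider the ratio $(\bar d+dr)/(2+\frac32r)$. If $d\le3/7$, it is nonincreasing in $r$, so it is at least its value at $r^*$, namely
\[
\frac{d\bar d}{2d\bar\eps+\frac32\bar d\eps}\ge\frac{4d\bar d}{7w}.
\]
Here we used $d\bar\eps\le\bar d\eps$. If $d>3/7$, the ratio is increasing, so it is at least $\bar d/2\ge d\bar d/(2w)$. Put $\tau=7/4$ in the first case and $\tau=2$ in the second. Then
\[
(\cE_X+\cE_Y)^2\ge4\cE_X\cE_Y\ge\frac{9K^2J^2}{2\tau w\bar w},
\]
and it suffices to check that $4\mu^2w\bar w\le9/(2\tau)$.

Let $c=1-2w=(1-2d)(1-2\eps)\le(1-2d)^2$. A comparison of Taylor coefficients gives $\artanh c\le c(1-c^2)^{-1/3}$. Hence
\[
4\mu^2w\bar w=\frac{4(1-c^2)\artanh^2c}{(1-2d)^2}\le4c(1-c^2)^{1/3}.
\]
The right side is largest at $c^2=3/5$, where it is less than $2.3<18/7$. This settles $d\le3/7$. For $d>3/7$ we have $c<1/49$, and the right side is less than $9/4$.

\noindent\emph{Case 2 (the estimate is $Y$):} Take $\rho=p$ and put $\delta=\nu(X\ne Y)=\err(\nu)$. The left side of \eqref{eq:claim} equals $\phi(\delta)-(\cE_X+\cE_Y)/Z$, where
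\[
\phi(\delta)=-\ln\bar\eps-\kappa+(\mu-\lambda)\delta .
\]
Lemma~\ref{lem:ent} gives
\[
\cE_X\ge\tfrac38\eps\bar\eps\,(a_0-a_1)^2\frac{b_0+b_1}{a_0+a_1},
\]
and likewise for $\cE_Y$ with $a$ and $b$ exchanged. So $\cE_X+\cE_Y\ge\frac34\eps\bar\eps|J|$. A direct computation gives $Z(\delta-\eps)=-\frac12\eps\bar\eps J$. It therefore suffices to show that $\phi(\delta)\le\frac32|\delta-\eps|$.

By \eqref{eq:mean} and \eqref{eq:tangent}, $\phi(\eps)=g(d)-\lambda(\eps-d)\le0$. Also $\phi(0)\le-\ln\bar\eps\le\frac32\eps$. Since $\phi$ is affine, the bound holds for $\delta\le\eps$.

For $\delta>\eps$, note that $\phi(0)=\ln(\bar d/\bar w)-2\mu d\eps\ge-2\mu d\eps$, so the slope of $\phi$ is at most $2\mu d$. Convexity of $\artanh$ on $[0,1)$ gives $\mu\le\ln(\bar\eps/\eps)$. The slope is thus at most $2\eps\ln(1/\eps)\le2/e<3/2$. This proves \eqref{eq:claim}. \done

\section{Proof of Theorem~\ref{thm:col}}\label{app:col}

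Exchanges of coordinates are applied to blocks sample by sample.

\noindent\emph{Achievability:} Let $(T,\mu)$ be a witness. A small perturbation makes $\mu$ rational without changing its support. List $N$ pairs $(x,x')$ with empirical pmf $\mu$, and then list them again with their two members interchanged. The first members form a block $\mathbf u$ of length $2N$, and the second members form a block $\mathbf u'$.

These two blocks have equal probability and the same function values. They differ at exactly the terminals in $T$: for $|T|\ge2$ this follows from $E_\mu[\Delta_{\{j\}}]>0$, and for $|T|=1$ from $x\neq x'$. Moreover,
\[
p^{2N}(\mathbf u[S])/p^{2N}(\mathbf u)=2^{-NE_\mu[\Delta_S]}\qquad\text{for }S\subseteq T .
\]

Treat each block of $2N$ samples as one symbol. Call it \emph{selected} if every terminal $j$ observes $\mathbf u_j$ or $\mathbf u'_j$. In a selected block, terminal $j\in T$ holds a bit $B_j$ saying which of the two it observes. Since $\Delta_S=\Delta_{T\setminus S}$, each $B_j$ is uniform. The probability $\eta$ that the $B_j$ are not all equal tends to zero as $N\to\infty$. Fix $N$ so that $\eta<1/2$ and $mh_2(\eta)+\eta<1$. Over many blocks, use the following code.
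\begin{enumerate}
\item The terminals announce in turn whether their blocks lie in $\{\mathbf u_j,\mathbf u'_j\}$. They then announce in turn their blocks at all unselected positions. Each message is compressed conditionally on the earlier ones.
\item At the selected positions, one terminal $i\in T$ conveys $B_i$ to the other terminals in $T$ by Slepian-Wolf coding. Each of them broadcasts $B_j\oplus B_i$. Terminal $i$ then broadcasts $B_i$ wherever some difference is nonzero.
\end{enumerate}
The sink learns every block, except that it may be unable to distinguish $\mathbf u$ from $\mathbf u'$. So it computes $f$. By the chain rule, the rate of the first step is the entropy of a block, less at least one bit per selected block. The second step costs at most $mh_2(\eta)+\eta<1$ bits per selected block. Selection has positive probability, so the sum-rate is below $H(X_1,\dots,X_m)$.

\noindent\emph{Converse:} Suppose that there is no witness. Fix a code of blocklength $n$ and a transcript of positive probability. The source blocks producing this transcript form a product set across the terminals. The posterior $q$ is the normalized restriction of $p^n$ to that set. Call a block \emph{wrong} if its function values differ from the sink's output, and let $\delta'$ be the $q$-probability of the wrong blocks.

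Draw $\mathbf x$ and $\mathbf x'$ independently from $q$, and put $\omega(S)=q(\mathbf x[S])\,q(\mathbf x'[S])$. For fixed $S$, the exchange is a bijection on pairs of blocks. Hence
\[
\Pr\big(\omega(S)\ge\omega(\emptyset),\text{ and }\mathbf x[S]\text{ or }\mathbf x'[S]\text{ is wrong}\big)\le2\delta' .
\]
With probability at least $1-2^{m+1}\delta'$, none of these $2^m$ events occurs. We show that then $\mathbf x=\mathbf x'$.

Suppose otherwise, and let $T_0\ne\emptyset$ be the set of terminals at which the two blocks differ. Since $\omega(S)=\omega(T_0\setminus S)$, the function $\omega$ has at least two maximizers among the subsets of $T_0$. Choose distinct maximizers $S_1$ and $S_2$ with $T=S_1\triangle S_2$ as small as possible. Form the concatenations
\[
\mathbf u=(\mathbf x[S_1],\mathbf x'[S_1]),\qquad
\mathbf u'=(\mathbf x[S_2],\mathbf x'[S_2]).
\]
They are distinct, have positive probability, and agree outside $T$. None of their four halves is wrong, so they have the same function values.

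For $\emptyset\ne S\subsetneq T$, exchanging $S$ between $\mathbf u$ and $\mathbf u'$ gives the concatenations belonging to $S_1\triangle S$ and $S_2\triangle S$. By the minimality of $T$, neither of these sets is a maximizer. Therefore
\[
\sum_{i=1}^{2n}\Delta_S(u_i,u'_i)=\log\frac{\omega(S_1)\,\omega(S_2)}{\omega(S_1\triangle S)\,\omega(S_2\triangle S)}>0 .
\]
Positions with $u_i=u'_i$ contribute zero. The empirical pmf of the remaining pairs $(u_i,u'_i)$ is thus a witness, which is a contradiction.

A sink that outputs a sample from the posterior therefore recovers the source block with error probability at most $2^{m+1}\delta$, after averaging over transcripts. Fano's inequality gives $R_{sum,\infty}\ge H(X_1,\dots,X_m)$. \done

\end{document}
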